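\documentclass{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage{enumitem}
\setlist{nolistsep}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\oH}{\overline{H}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

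\title[Chief factors of braces]{Wreath products and chief factors of braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite groups are assembled from simple groups: a chief factor is a power of a simple group, and an extension embeds into a wreath product. This paper finds the counterparts of both facts for braces and skew braces. The role of simple groups is played not by simple braces, but by simple pencils of braces. The difference is drastic: every finite brace is a retract of a chief factor of a finite brace, and any finite set of finite simple braces containing one of prime order is the set of composition factors of a single chief factor.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

A \emph{skew brace} is a set $A$ with two group operations $+$ and $\circ$ such that
\begin{equation}\label{E:Brace}
a\circ(b+c)=a\circ b-a+a\circ c
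\end{equation}
for all $a,b,c\in A$. It is a \emph{brace} if $+$ is commutative, and it is \emph{trivial} if the two operations coincide. Trivial braces will be called \emph{abelian}. Braces are due to Rump~\cite{Rump} (see also~\cite{CJO}), and skew braces to Guarnieri and Vendramin~\cite{GV}. They describe regular subgroups of holomorphs, and they control non-degenerate set-theoretic solutions to the Yang--Baxter equation. In particular, all involutive solutions can be constructed once braces are known~\cite{BCJ}.

It is natural to attack the classification of finite braces as one does for groups: find the simple objects, then study extensions. For groups, two theorems make this plan work. First, a minimal normal subgroup of a finite group is a direct power of a simple group. Second, by the theorem of Kaloujnine and Krasner~\cite{KK}, any extension of $G$ by $N$ embeds into the wreath product $N\wr G$. For modular Lie algebras the first statement fails, and Block's theorem~\cite{Block} says what replaces it.

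Lebed and Vendramin~\cite{LV} classified central extensions of braces by a second cohomology group, and Bachiller~\cite{Bachiller} treated kernels lying in the socle. The theory now covers all abelian kernels \cite{GGV,RY,Letourmy}. It thus reaches the finite skew braces whose chief factors are abelian. The remaining chief factors cannot be ignored, since the simplicity of a solution is read off a minimal ideal~\cite{Castelli,CJKV}. Nor do they behave as in group theory: already a brace of order $32$ can have a non-abelian minimal ideal~\cite{BEJP}, although no simple brace of order $2^n$ exists for $n>1$. To our knowledge, no description of the minimal ideals of finite braces was available. Here we give one.

The starting observation is that an ideal $I$ of a skew brace $E$ acts simply transitively on \emph{each} of its cosets, and so turns each of them into a skew brace. These skew braces need not be isomorphic to $I$, nor have the same ideals. They form what we call a \emph{pencil} (Section~\ref{S:Pencils}). We define the wreath product $\cP\wr A$ of a pencil by a skew brace, and prove a Kaloujnine--Krasner theorem for arbitrary extensions (Section~\ref{S:Wreath}). The main structure theorem follows in Section~\ref{S:Minimal}.
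\begin{itemize}
\item A minimal ideal $I$ of a finite skew brace $E$ is a direct product of members of one \emph{simple pencil} $\cS$, and $E$ embeds into $\cS\wr(E/I)$. Conversely, for a non-abelian finite simple pencil $\cS$, the product of all its members is the unique minimal ideal of $\cS\wr A$ (Theorem~\ref{T:Structure}).
\item A finite skew brace occurs as a minimal ideal of a finite skew brace if and only if it is a member of a finite homogeneous, characteristically simple pencil (Theorem~\ref{T:Exact}).
\end{itemize}
The converse statement is a tool for constructing minimal ideals. In Sections \ref{S:Quadratic}--\ref{S:General} we use it to measure how far they are from powers of simple braces.
\begin{itemize}
\item Every finite brace is a retract of a minimal ideal of a finite brace, and no new prime is needed in the order (Theorem~\ref{T:Retract}). Every finite skew brace is a retract of a minimal ideal of a finite skew brace (Theorem~\ref{T:RetractSkew}).
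\item Every finite set of finite simple skew braces containing one of prime order is the set of composition factors of a minimal ideal. Moreover, a minimal ideal of a finite brace can have multipermutation level at most $4$ and order divisible by any prescribed primes (Theorem~\ref{T:Factors}).
\end{itemize}
So the building blocks of the ideal structure of finite braces are not governed by simple braces alone. We do not classify simple pencils; that problem contains the classification of simple braces.

Wreath products of braces were considered in~\cite{CJO}. They correspond to our constant pencils, and underlie the prime non-simple braces of~\cite{CJO2}. Other wreath-type constructions of skew braces appear in~\cite{Damele}, and the scope of the Kaloujnine--Krasner theorem beyond groups is examined in~\cite{DGV}. Extensions with non-abelian kernel were studied through factor sets by Rathee~\cite{Rathee}. For chief series and solvability see \cite{BEP,BEJP,DE}. The use of a bilinear form in Section~\ref{S:Quadratic} goes back to Heged\H{u}s~\cite{Hegedus} and to the asymmetric product of Catino, Colazzo, and Stefanelli~\cite{CCS}, which was applied to simple braces in~\cite{BCJO}.

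\section{Pencils of skew braces}\label{S:Pencils}

Groups written additively are not assumed abelian. A map $\varphi$ between two such groups is \emph{affine} if $\varphi(x-y+z)=\varphi(x)-\varphi(y)+\varphi(z)$. Equivalently, $\varphi(x)=\varphi(0)+\lambda_\varphi(x)$ for a homomorphism $\lambda_\varphi$, the \emph{linear part} of $\varphi$. The affine bijections of a group $E$ form its holomorph $\Hol(E)$.

We use the description of skew braces by regular affine actions~\cite{GV}. Let $X$ be a coset of a subgroup of $E$, and let a group $G$ act on $X$ simply transitively by affine maps. For $o\in X$, the operations
\[
x+_o y=x-o+y,\qquad (go)\circ y=gy
\]
make $X$ a skew brace with zero $o$. Each $g\in G$ is an isomorphism between the structures with zeros $o$ and $go$, so we denote this skew brace by $B(G,X)$. By~\eqref{E:Brace}, any skew brace $A$ is obtained from the action of $(A,\circ)$ by left multiplications; their linear parts are the usual maps $\lambda_a(b)=-a+a\circ b$. Two facts will be used repeatedly.
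\begin{itemize}
\item Let $\varphi\colon X\to X'$ be an affine map with $\varphi(o)=o'$. If for each $g\in G$ there is $g'\in G'$ with $\varphi g=g'\varphi$, then $\varphi$ is a morphism $B(G,X)\to B(G',X')$.
\item A normal subgroup $L$ of $(A,+)$ is an \emph{ideal} (that is, $\lambda$-invariant and normal in $(A,\circ)$) if and only if left multiplications permute its cosets, and a left multiplication fixing one coset fixes them all.
\end{itemize}
A \emph{chief factor} of $E$ is a minimal non-zero ideal of a quotient of $E$. A \emph{subideal} is a term of a chain ending at $E$ in which each term is an ideal of the next one. \emph{Composition factors} are the factors of a non-refinable such chain starting at $0$.

\begin{defn}\label{D:Pencil}
A \emph{pencil} is a triple $\cP=(E,M,\Gamma)$, where $M$ is a normal subgroup of a group $E$, and $\Gamma$ is a subgroup of $\Hol(E)$ acting freely, whose orbits are the cosets of~$M$. The group $V=E/M$ is the \emph{base} of $\cP$. The skew braces $\cP_v=B(\Gamma,v)$, where $v\in V$ is viewed as a coset, are its \emph{members}. If $E$ is abelian, $\cP$ is a \emph{pencil of braces}.
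\end{defn}

Choose $e\in v$ and identify $v=e+M$ with $M$. Since $\gamma(e+m)=\gamma(e)+\lambda_\gamma(m)$, all members have the same additive group $M$, the same multiplicative group $\Gamma$, and the same action $\lambda$ of $\Gamma$ on $M$. What varies is the bijective $1$-cocycle
\[
\pi_e\colon\Gamma\to M,\qquad \pi_e(\gamma)=-e+\gamma(e).
\]
For a pencil of braces, $\pi_e-\pi_0$ is additive in $e$, which explains the name. If one member is abelian then all are, and the pencil is called \emph{abelian}.

An \emph{isomorphism} of pencils is an affine bijection $E\to E'$ conjugating $\Gamma$ onto $\Gamma'$. It induces a bijection between the bases, and isomorphisms between corresponding members. Thus $\Aut(\cP)$ is the normalizer of $\Gamma$ in $\Hol(E)$.

\begin{defn}\label{D:Ideal}
An \emph{ideal} of $\cP=(E,M,\Gamma)$ is a normal subgroup $L$ of $E$, contained in $M$, such that $\Gamma$ permutes the cosets of $L$ in $E$, and an element of $\Gamma$ fixing one coset fixes them all. The kernel of the action of $\Gamma$ on $E/L$ is denoted by $\Gamma_L$. The pencil is \emph{simple} if $M\neq0$ and its only ideals are $0$ and $M$.
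\end{defn}

For $V=0$ one recovers skew braces and their ideals. Note that the linear part of any $\gamma\in\Gamma_L$ induces the identity on $E/L$. Note also that the linear part of an isomorphism of pencils sends ideals to ideals.

\begin{lem}\label{L:Ideals}
Let $L$ and $L'$ be ideals of a pencil $\cP=(E,M,\Gamma)$.
\begin{enumerate}
\item The group $\Gamma_L$ is simply transitive on each coset of $L$.
\item The triple $\cP/L=(E/L,M/L,\Gamma/\Gamma_L)$ is a pencil with the same base. The projection induces epimorphisms $\cP_v\to(\cP/L)_v$, and identifies the ideals of $\cP/L$ with the ideals of $\cP$ containing $L$.
\item Both $L\cap L'$ and $L+L'$ are ideals.
\end{enumerate}
\end{lem}

\begin{proof}
Two points in a coset of $L$ lie in one coset of $M$, so a unique $\gamma\in\Gamma$ sends the first to the second. It fixes a coset of $L$, hence lies in $\Gamma_L$. This gives (1). By definition $\Gamma/\Gamma_L$ acts freely on $E/L$, and (2) follows. An element fixing a coset of $L\cap L'$ lies in $\Gamma_L\cap\Gamma_{L'}$, and so fixes all of them. If $\gamma(e)\in e+L+L'$, then (1) gives $\gamma(e)=\gamma_1\gamma_2(e)$ with $\gamma_1\in\Gamma_L$ and $\gamma_2\in\Gamma_{L'}$. Freeness forces $\gamma=\gamma_1\gamma_2$, which fixes all cosets of $L+L'$.
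\end{proof}

The following lemma provides the main example.

\begin{lem}\label{L:PencilOfIdeal}
Let $I$ be an ideal of a skew brace $E$. Then
\[
\cP(E,I)=\big((E,+),\,(I,+),\,(I,\circ)\big)
\]
is a pencil with base $(E/I,+)$, whose member over $0$ is $I$. All left multiplications of $E$ are automorphisms of $\cP(E,I)$. The ideals of $E$ contained in $I$ are precisely the ideals of $\cP(E,I)$ stable under $\lambda_g$ for all $g\in E$.
\end{lem}

\begin{proof}
One has $I\circ e=e+I$, and $(I,\circ)$ is normal in $(E,\circ)$. This proves the first two claims. An ideal of $E$ inside $I$ is clearly a stable ideal of the pencil. Conversely, let $L$ be a stable ideal of the pencil. Left multiplications permute its cosets. If $g\in E$ fixes one of them, then it fixes a coset of $I$. So $g\in I$, and $g$ fixes all cosets of $L$.
\end{proof}

\begin{example}\label{EX:Constant}
Let $B$ be a skew brace and $V$ a group. Let $(B,\circ)$ act on $B\times V$ through the first factor. This is the \emph{constant pencil}. All its members are isomorphic to $B$, and its ideals are those of $B$.
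\end{example}

\begin{example}\label{EX:Linear}
Let $M$ and $V$ be finite abelian groups, and let $\nu\colon V\to\End(M)$ be an additive map such that every $\Id+\nu_v$ is invertible. The formula
\[
m\cdot(x,v)=(x+m+\nu_v(m),\,v)
\]
defines an abelian pencil $(M\oplus V,M,M)$. Its ideals are the subgroups of $M$ stable under all $\nu_v$. For instance, take $V=\Z/p$ and $M=\F_{p^n}$ with $n>1$, and let $\nu_1$ be the multiplication by a generator of this field. The resulting pencil is simple, while none of its members is.
\end{example}

If $I$ lies in the socle of a brace $E$, as it does in~\cite{LV,Bachiller}, then $I$ acts on $E$ by translations and $\pi_e$ does not depend on $e$. This is why pencils are invisible in those theories.

\section{Wreath products vs. extensions}\label{S:Wreath}

Fix a pencil $\cP=(E,M,\Gamma)$ and a skew brace $A$ whose additive group is the base of $\cP$. Let $q\colon E\to A$ be the projection. Consider the set
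\[
X=\{f\colon A\to E \mid \text{for some } v\in A, \text{ one has } qf(u)=u\circ v \text{ for all } u\in A\}.
\]
The element $v=qf(0)$ is denoted by $\omega(f)$. The wreath product of groups $\Gamma\wr(A,\circ)$ is the set $\Gamma^A\times A$ with the multiplication
\[
(\gamma,g)(\gamma',g')=\big(u\mapsto\gamma(u)\gamma'(u\circ g),\ g\circ g'\big).
\]

\begin{lem}\label{L:Wreath}
The set $X$ is a coset of a subgroup of $E^A$, and the formula
\begin{equation}\label{E:WreathAction}
\big((\gamma,g)f\big)(u)=\gamma(u)\big(f(u\circ g)\big)
\end{equation}
defines a simply transitive affine action of $\Gamma\wr(A,\circ)$ on $X$. Choose a zero $o\in X$ with $\omega(o)=0$. Then $\omega$ is an epimorphism from the resulting skew brace onto $A$, with kernel $\prod_{u\in A}\cP_u$.
\end{lem}

\begin{proof}
The maps $v\mapsto u\circ v$ are affine by~\eqref{E:Brace}. Hence $X$ is closed under $f-f'+f''$, and $\omega$ is affine. Formula~\eqref{E:WreathAction} defines an affine action on $E^A$. Since $\Gamma$ preserves the fibres of $q$, this action preserves $X$, and
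\[
\omega\big((\gamma,g)f\big)=g\circ\omega(f).
\]
The fibre $\omega^{-1}(v)$ is the product over $u\in A$ of the cosets $q^{-1}(u\circ v)$, so $\Gamma^A$ acts on it simply transitively. All the claims follow.
\end{proof}

\begin{defn}
The skew brace from the lemma is the \emph{wreath product} $\cP\wr A$. Its ideal $\prod_{u\in A}\cP_u$ is called the \emph{base ideal}.
\end{defn}

If $\cP$ is a pencil of braces, then $\cP\wr A$ is a brace. For a constant pencil one gets the usual semidirect product $B^A\rtimes A$. For an ideal $L$ of $\cP$, the projection $E\to E/L$ induces a morphism $\cP\wr A\to(\cP/L)\wr A$.

We can now prove the Kaloujnine--Krasner theorem for skew braces.

\begin{thm}\label{T:KK}
Let $I$ be an ideal of a skew brace $E$, and put $A=E/I$. Then $E$ embeds into $\cP(E,I)\wr A$, compatibly with the projections onto $A$.
\end{thm}

\begin{proof}
Take a set-theoretic section $s\colon A\to E$ with $s(0)=0$ as the zero of the wreath product. Put
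\begin{equation}\label{E:KK}
\kappa(e)(u)=s(u)\circ e,\qquad e\in E,\ u\in A.
\end{equation}
Then $\kappa(e)\in X$ and $\omega\kappa(e)=q(e)$. The map $\kappa$ is affine by~\eqref{E:Brace}, sends $0$ to $s$, and is injective because $\kappa(e)(0)=e$. For $g\in E$, let
\[
\gamma_g(u)=s(u)\circ g\circ s(u\circ q(g))^{-1}\in I.
\]
Then $\kappa(g\circ e)=(\gamma_g,q(g))\,\kappa(e)$ for all $e$. So $\kappa$ is a morphism.
\end{proof}

The target depends only on the quotient $A$, on the additive group of $E$, and on the action of $I$ on this group.

\section{Minimal ideals vs. simple pencils}\label{S:Minimal}

From now on all skew braces and pencils are finite. We first decompose a minimal ideal.

\begin{lem}\label{L:Decompose}
Let $I$ be a minimal ideal of a skew brace $E$, and let $L$ be a maximal proper ideal of $\cP=\cP(E,I)$. Then $\cS=\cP/L$ is simple, $I$ is a direct product of members of $\cS$, and $E$ embeds into $\cS\wr(E/I)$.
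\end{lem}

\begin{proof}
The pencil $\cS$ is simple by Lemma~\ref{L:Ideals}. The subgroups $\lambda_g(L)$, $g\in E$, are maximal proper ideals of $\cP$. By Lemma~\ref{L:PencilOfIdeal} their intersection is an ideal of $E$, so it is zero. Choose among them an irredundant family $L_1,\ldots,L_n$ with zero intersection, and put $K_j=L_1\cap\cdots\cap L_j$ and $K_0=I$. The ideal $K_{j-1}$ is not contained in $L_j$. Hence $K_{j-1}+L_j=I$, and $[K_{j-1}:K_j]=[I:L_j]$. Comparing orders, one sees that the injective morphism
\[
I\longrightarrow I/L_1\times\cdots\times I/L_n
\]
is bijective. If $L_j=\lambda_g(L)$, then left multiplication by $g$ induces an isomorphism $\cS\to\cP/L_j$. Therefore $I/L_j=(\cP/L_j)_0$ is isomorphic to the member of $\cS$ over the class of $g^{-1}$.

Finally, compose~\eqref{E:KK} with the morphism $\cP\wr(E/I)\to\cS\wr(E/I)$. Evaluation at $u=0$ shows that the kernel of this composition lies in $L$. Being an ideal of $E$ properly contained in $I$, the kernel is zero.
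\end{proof}

\begin{lem}\label{L:BaseMinimal}
Let $\cS=(E,M,\Gamma)$ be a non-abelian simple pencil, and let $A$ be a skew brace whose additive group is the base of $\cS$. Then the base ideal $I$ of $W=\cS\wr A$ is contained in every non-zero ideal of $W$.
\end{lem}

\begin{proof}
Put $\cW=\cP(W,I)$. For $u\in A$, the evaluation $f\mapsto f(u)$ is an affine surjection $W\to E$, and it intertwines $\gamma\in\Gamma^A$ with $\gamma(u)$. Its fibres are the cosets of the kernel $K_u$ of the projection $I\to\cS_u$. So $K_u$ is an ideal of $\cW$ with $\cW/K_u\cong\cS$; in particular, it is maximal. The direct factor $I_u=\bigcap_{w\neq u}K_w$ of $I$ is an ideal of $\cW$ as well. It is minimal: a non-zero ideal $L\subseteq I_u$ satisfies $L+K_u=I$, whence $|L|\geqslant|I_u|$. By~\eqref{E:WreathAction}, the maps $\lambda_g$, $g\in W$, permute the $K_u$, and thus the $I_u$, transitively.

Let $J\subseteq I$ be a non-zero ideal of $W$. Choose $u$ with $J\not\subseteq K_u$. Then $J+K_u=I$, so both $J$ and $I_u$ project onto $\cS_u$. Suppose that $J\cap I_u=0$. As $J$ and $I_u$ are ideals of $I$, all $i\in I_u$ and $j\in J$ then satisfy $i\circ j=i+j=j+i$. Projecting, we find that $\cS_u$ is abelian, a contradiction. So $J$ contains $I_u$, and by transitivity $J=I$.

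An ideal of $W$ meeting $I$ trivially is a normal subgroup of $\Gamma\wr(A,\circ)$ centralizing $\Gamma^A$. Since $\Gamma\neq1$, it lies in $\Gamma^A$, and is therefore zero.
\end{proof}

The two lemmas give our structure theorem.

\begin{thm}\label{T:Structure}
\leavevmode
\begin{enumerate}
\item Let $I$ be a minimal ideal of a finite skew brace $E$. There is a simple pencil $\cS$ with base $(E/I,+)$ such that $I$ is a direct product of members of $\cS$, and $E$ embeds into $\cS\wr(E/I)$. If $E$ is a brace, then $\cS$ is a pencil of braces.
\item Let $\cS$ be a non-abelian finite simple pencil with base $V$, and let $A$ be any skew brace with additive group $V$, for example the trivial one. Then $\prod_{v\in V}\cS_v$ is the unique minimal ideal of $\cS\wr A$. If $\cS$ is a pencil of braces, then $\cS\wr A$ is a brace.
\end{enumerate}
\end{thm}

When the pencil is constant, the picture familiar from groups returns.

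\begin{cor}
Let $I$ be a minimal ideal of a finite brace $E$, with $|I|$ and $|E/I|$ coprime. Then $I$ is a direct power of a simple brace.
\end{cor}

\begin{proof}
One has $(E,+)=I\oplus C$ for a characteristic subgroup $C$. For $i\in I$ and $c\in C$, the element $\lambda_i(c)-c$ lies in $I\cap C=0$. So $\cP(E,I)$ is constant, and so is its simple quotient $\cS$. The members of $\cS$ are then simple and pairwise isomorphic.
\end{proof}

We next determine exactly which skew braces are minimal ideals. For groups the answer is ``the characteristically simple ones''. Here the same answer holds, provided that it is applied to pencils.

\begin{defn}
A pencil $\cP=(E,M,\Gamma)$ is \emph{homogeneous} if $\Aut(\cP)$ is transitive on $E$; all its members are then isomorphic. It is \emph{characteristically simple} if $M\neq0$, and $0$ and $M$ are its only ideals stable under the linear parts of all its automorphisms.
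\end{defn}

We shall need to cover a transitive affine action by a simply transitive one. This is done with the classical Kaloujnine--Krasner cocycle.

\begin{lem}\label{L:Cover}
Let a finite group $S$ act transitively by affine maps on a finite group $V$. There exist a finite group $A$, a simply transitive subgroup $G\leqslant\Hol(A)$, and epimorphisms $A\to V$ and $G\to S$ compatible with the two actions.
\end{lem}

\begin{proof}
Let $T\leqslant S$ be the stabilizer of $0$. Choose $\tau\colon V\to S$ with $\tau(v)0=v$, and put $c_s(u)=\tau(u)^{-1}s\,\tau(s^{-1}u)\in T$. Then $c_{ss'}(u)=c_s(u)c_{s'}(s^{-1}u)$. Let $A=T^V\rtimes V$, with the group law
\[
(f,v)+(f',v')=\big(u\mapsto f(u)f'(-v+u),\ v+v'\big).
\]
The group $S$ acts on $A$ by
\[
s(f,v)=\big(u\mapsto c_s(u)f(s^{-1}u),\ sv\big)=(c_s,s0)+(f\lambda_s^{-1},\lambda_s v).
\]
The second expression shows that this action is affine. It also shows that the linear parts preserve the subgroup $D=\{(k,0)\mid k(0)=1\}$. So $S$ normalizes the group of right translations by $D$. Let $G$ be generated by these translations and by $S$.

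The surjection $A\to S$, $(f,v)\mapsto\tau(v)f(v)$, intertwines the action of $S$ with left multiplication. Its fibres are obtained by fixing $v$ and $f(v)$, so the right translations by $D$ are simply transitive on each of them. Hence $G\cong D\rtimes S$ is simply transitive on $A$. The obvious projections $A\to V$ and $G\to S$ are compatible.
\end{proof}

\begin{thm}\label{T:Exact}
A finite skew brace is isomorphic to a minimal ideal of a finite skew brace if and only if it is a member of a finite homogeneous, characteristically simple pencil.
\end{thm}

\begin{proof}
If $I$ is a minimal ideal of $E$, then $\cP(E,I)$ has both properties by Lemma~\ref{L:PencilOfIdeal}.

Conversely, let $\cP=(E,M,\Gamma)$ have both properties. The group $S=\Aut(\cP)/\Gamma$ acts transitively by affine maps on the base $V$. Take $A$ and $G$ from Lemma~\ref{L:Cover}, and form the fibre products
\[
E'=E\times_V A,\qquad G'=\Aut(\cP)\times_S G.
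\]
The group $G'$ acts on $E'$ by affine maps. The kernel $\Gamma$ of the surjection $G'\to G$ is simply transitive on each fibre of $E'\to A$. So $G'$ is simply transitive, and $E'$ becomes a skew brace. The kernel $I=M\times0$ of the morphism $E'\to B(G,A)$ is isomorphic to $\cP_0$.

Let $L\times 0\subseteq I$ be an ideal of $E'$. The projections $E'\to E$ and $G'\to\Aut(\cP)$ are onto. Hence $L$ is normal in $E$ and stable under the linear parts of $\Aut(\cP)$. An element of $\Gamma$ fixing a coset of $L$ in $E$ fixes a coset of $L\times0$ in $E'$, so it fixes all cosets in $E'$, and then in $E$. Thus $L$ is a stable ideal of $\cP$, and equals $0$ or $M$.
\end{proof}

\begin{rem}
The ambient skew brace in this proof need not be a brace, even for a pencil of braces. Inside the class of finite braces, Theorem~\ref{T:Structure} describes minimal ideals only up to the multiplicities of the members. We do not determine the possible multiplicities.
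\end{rem}

\section{Quadratic pencils}\label{S:Quadratic}

We now describe a procedure which turns a pencil generated by a central subgroup into a simple one. Fix the following data:
\begin{itemize}
\item a finite pencil $\cP=(E,M,H)$;
\item a non-zero subgroup $F\subseteq M$, central in $E$ and stable under the linear parts of $H$;
\item a quotient $h\mapsto\overline h$ of $H$ onto a group $\oH$ of order at least $3$, through which $H$ acts on $F$.
\end{itemize}
Let $m$ be the exponent of $F$. Consider the $H$-modules $U=\Fun(\oH,F)$ and $U'=\Fun(\oH,\Z/m)$, with
\[
(hx)(k)=\lambda_h\big(x(\overline h^{-1}k)\big),\qquad (hx')(k)=x'(\overline h^{-1}k).
\]
The biadditive map
\[
\beta\colon U\times U'\to F,\qquad \beta(x,x')=\sum\nolimits_{k\in\oH}x'(k)\,x(k),
\]
is $H$-equivariant, and non-degenerate in each variable. Let $U_0\subseteq U$ and $U'_0\subseteq U'$ be the submodules generated by all $hx-x$ and all $hx'-x'$ respectively. Put
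\[
\widetilde E=U\times U'\times E,\qquad \widetilde M=U_0\times U'_0\times M,\qquad \Gamma=(U_0\times U'_0)\rtimes H,
\]
and let $\Gamma$ act on $\widetilde E$ by
\begin{align}
h\,(x,x',e)&=(hx,\,hx',\,h(e)),\label{E:Quad1}\\
(u,u')\,(x,x',e)&=\big(x+u,\ x'+u',\ e+\beta(u,x')+\beta(x,u')+\beta(u,u')\big).\label{E:Quad2}
\end{align}

\begin{lem}\label{L:Quadratic}
The triple $\widetilde\cP=(\widetilde E,\widetilde M,\Gamma)$ is a non-abelian pencil. It is simple provided that
\begin{enumerate}[label=(\alph*)]
\item the only ideal of $\cP$ containing $F$ is $M$;
\item for each non-zero ideal $L$ of $\cP$, the image of $H_L$ in $\oH$ is non-trivial.
\end{enumerate}
\end{lem}

\begin{proof}
The maps \eqref{E:Quad1}--\eqref{E:Quad2} are affine, since $F$ is central. Replace the coordinate $e$ with $d=e-\beta(x,x')$. In the new coordinates, the element $(u,u')h$ acts by
\[
(x,x',d)\mapsto(hx+u,\ hx'+u',\ h(d)).
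\]
So we do have an action. It is free, and its orbits are the cosets of $\widetilde M$.

We record one computation. Take $h\in H$ with $\overline h\neq1$, and $c\in F$. Let $x_c\in U$ take the value $c$ at $1$ and vanish elsewhere. Choose $k\in\oH\setminus\{1,\overline h\}$, and let $w'\in U'_0$ be the difference of the characteristic functions of $k$ and of $1$. Then
\begin{equation}\label{E:Reach}
\beta(hx_c-x_c,\,w')=c.
\end{equation}
In particular the linear part of $(0,w')$ is non-trivial on $\widetilde M$, and $\widetilde\cP$ is non-abelian.

Now assume (a) and (b). Let $L$ be a non-zero ideal of $\widetilde\cP$, and put
\[
L_0=\{e\in E\mid(0,0,e)\in L\}.
\]
If $h\in H$ fixes the coset $e+L_0$, then it fixes the $L$-coset of $(0,0,e)$, and so lies in $\Gamma_L$. It follows that $L_0$ is an ideal of $\cP$, and that $H_{L_0}\subseteq\Gamma_L$. Further, the linear part of any $\gamma=(u,u')h\in\Gamma_L$ is trivial modulo $L$. This gives, for all $x\in U$ and $x'\in U'$,
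\begin{equation}\label{E:InL}
\big(hx-x,\ 0,\ \beta(hx,u')\big)\in L,\qquad \big(0,\ hx'-x',\ \beta(u,hx')\big)\in L.
\end{equation}

We claim that some $\gamma=(u,u')h\in\Gamma_L$ has $\overline h\neq1$. Start with any $\gamma\neq1$ in $\Gamma_L$, and suppose that $\overline h=1$. If $(u,u')\neq0$, then \eqref{E:InL} and the non-degeneracy of $\beta$ yield $L_0\neq0$. If $(u,u')=0$, then $h(0)$ is a non-zero element of $L_0$. In both cases, condition (b) provides the desired element inside $H_{L_0}$.

Take such a $\gamma$, and use \eqref{E:InL} with $x=x_c$. The ideal $L$ is stable under the linear part of $(0,w')$. By~\eqref{E:Reach}, this linear part changes our element of $L$ by $(0,0,c)$. Thus $F\subseteq L_0$, and $L_0=M$ by (a). Consequently $H\subseteq\Gamma_L$. Now \eqref{E:InL} with $u=0$, $u'=0$ shows that $L$ contains $U_0\times U'_0$. So $L=\widetilde M$.
\end{proof}

Recall that $Q$ is a \emph{retract} of $I$ if there are morphisms $Q\to I\to Q$ composing to the identity. Thus $Q$ is both a subobject and a quotient of $I$.

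\begin{thm}\label{T:Retract}
Let $Q$ be a non-zero finite brace. There is a finite brace $W$ with a unique minimal ideal $I$, such that $Q$ is a retract of $I$, the quotient $W/I$ is trivial, and $|W|$ has the same prime divisors as $|Q|$.
\end{thm}

\begin{proof}
Let $m$ be the exponent of $(Q,+)$. The group $H=(Q,+)\rtimes_\lambda(Q,\circ)$ acts on $E=Q\oplus Q\oplus\Z/m$ by the affine maps
\[
(a,g)\,(y,z,t)=\big(a+\lambda_g(y),\ g\circ z+ta,\ t\big).
\]
This is an action because $g\circ(z+ta')=g\circ z+t\lambda_g(a')$. It is simply transitive on each coset of $M=Q\oplus Q\oplus0$, so $\cP=(E,M,H)$ is a pencil of braces.

Take $F=Q\oplus0\oplus0$ and $\oH=H$, which has order $|Q|^2\geqslant4$. Condition (b) of Lemma~\ref{L:Quadratic} is obvious. For (a), let an ideal $L$ contain $F$. The element $(a,0)\in H$ sends $0$ into $F$, so it lies in $H_L$. It sends $(0,0,1)$ to $(a,a,1)$. Hence $(a,a,0)\in L$ for all $a$, and $L=M$.

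So $\widetilde\cP$ is a non-abelian simple pencil of braces. Its member over $0$ consists of tuples $(x,x',y,z,0)$. The group $\Gamma$ acts on the coordinate $z$ of these tuples through the maps $z\mapsto g\circ z$. Therefore the projection onto $z$ is a morphism $\widetilde\cP_0\to Q$. The additive map $z\mapsto(0,0,0,z,0)$ intertwines left multiplication by $g$ with $(0,g)\in H$, and so is a morphism splitting this projection.

Let $W$ be the wreath product of $\widetilde\cP$ by the trivial brace on its base. By Theorem~\ref{T:Structure}, the unique minimal ideal of $W$ has $\widetilde\cP_0$ as a direct factor. Only primes dividing $|Q|$ were involved in the construction.
\end{proof}

In particular, take any property of finite braces inherited by subbraces, or by quotients. If it holds for all chief factors of finite braces, then it holds for all finite braces. The same is true within the class of braces of $p$-power order.

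In the next application we control all the members of a simple pencil at once. The idea is to break simplicity in each member, but at a place that moves with the member. Recall that the \emph{socle} of a skew brace consists of the additively central elements $a$ with $\lambda_a=\Id$, and that a $\lambda$-invariant subgroup of the socle is an ideal. A brace has \emph{multipermutation level} at most $n$ if factoring out the socle $n$ times gives zero.

\begin{thm}\label{T:Factors}
Let $\Sigma$ be a finite set of pairwise non-isomorphic finite simple skew braces, containing the trivial brace $\Z/p$ for some prime $p$. There is a finite skew brace $W$ with a unique minimal ideal $I$, such that the set of composition factors of $I$ is exactly $\Sigma$. Moreover:
\begin{enumerate}
\item if $\Sigma$ consists of braces, then $W$ is a brace;
\item if $\Sigma$ consists of braces of prime order, then $I$ has multipermutation level at most $4$.
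\end{enumerate}
\end{thm}

\begin{proof}
If $\Sigma=\{\Z/p\}$, take $W=\Z/p$. Assume now that $|\Sigma|\geqslant2$.

\emph{Step 1: an auxiliary skew brace.} For $S\in\Sigma\setminus\{\Z/p\}$, put $R_S=S^p$ if $S$ is non-abelian. If $S=\Z/\ell$, let $R_S$ be the subgroup of $S^p$ where the coordinates sum to zero. Put $R=\prod_SR_S$, and let $\theta\in\Aut(R)$ be the cyclic shift of coordinates in each factor. We claim that the elements $\theta(y)-y$ generate $R$ as an ideal.

For $S=\Z/\ell$ this is clear: as $\ell\neq p$, the map $\theta-\Id$ is bijective on $R_S$. Let $S$ be non-abelian. The ideal in question contains all elements of $S^p$ having $s$ in a given position, $-s$ in an adjacent one, and zeros elsewhere. Acting by an element $a$ of the given copy of $S$, we find that it contains the elements $\lambda_a(s)-s$ and $a+s-a-s$ of this copy. They are not all zero, so the ideal contains the whole copy.

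\emph{Step 2: the pencil.} Let $C=\F_p[\xi]/(\xi^{p+1})$, and define a linear form on $C$ by $\chi(\sum c_k\xi^k)=c_1-c_p$. The key property of this form is
\begin{equation}\label{E:Fermat}
\chi\big((1+t\xi)^{-1}\big)=(-t)-(-t)^p=0\qquad\text{for all } t\in\F_p.
\end{equation}
Let $H=(R,\circ)\rtimes(C,+)$, where $c$ acts by $\theta^{\chi(c)}$. This group acts on $E=R\times C\times\F_p$ by the affine maps
\[
(a,c)\,(y,z,t)=\big(a\circ\theta^{\chi(c)}(y),\ z+(1+t\xi)c,\ t\big).
\]
Since $1+t\xi$ is a unit, we get a pencil $\cP=(E,M,H)$ with $M=R\times C$. Take $F=\F_p\cdot1\subset C$ and $\oH=H/\Ker\chi=(R,\circ)\rtimes\Z/p$.

Let $L$ be an ideal of $\cP$, and let $(y,z)\in L$. The element $(y,z)\in H$ sends $0$ into $L$, so it lies in $H_L$. Applying it to $(0,0,1)$ gives $(0,\xi z)\in L$. If $L\neq0$, then either $L$ has an element with $y\neq0$, or $L$ is a non-zero ideal of the ring $C$ and contains $\xi^p$. As $\chi(\xi^p)\neq0$, condition (b) of Lemma~\ref{L:Quadratic} holds in both cases. If $L\supseteq F$, then $L\supseteq C$, so $C\subseteq H_L$, and $L$ contains all $\theta(y)-y$. Since $L\cap R$ is an ideal of $R$, Step~1 gives $L=M$. This is condition (a).

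So $\widetilde\cP$ is non-abelian and simple. Let $W$ be its wreath product by the trivial brace on its base. The unique minimal ideal $I$ of $W$ is the product of the members of $\widetilde\cP$. If $R$ is a brace, so is $W$.

\emph{Step 3: the members.} Let $B$ be the member containing the point $(x,x',0,0,t)$, taken as its zero. We identify $(B,+)$ with $\widetilde M$. Put $\chi_t(z)=\chi((1+t\xi)^{-1}z)$. By~\eqref{E:Fermat}, $\chi_t$ vanishes on $F$. Hence the affine surjection
\[
B\to R\times\Z/p,\qquad(\,\cdot\,,\,\cdot\,,y,z,t)\mapsto(y,\chi_t(z)),
\]
is invariant under the maps~\eqref{E:Quad2}. It intertwines $(a,c)\in H$ with the map $(y,s)\mapsto(a\circ\theta^{\chi(c)}(y),\,s+\chi(c))$. It is therefore an epimorphism onto the semidirect product of skew braces $R\rtimes_\theta\Z/p$. Its kernel $J$ has additive group $U_0\times U'_0\times\Ker\chi_t$, which is a central $p$-subgroup of $(B,+)$, and multiplicative group $U_0\times U'_0\times\Ker\chi$.

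The elements of $\Gamma$ moving the zero of $B$ by an element of $F$ form the subgroup $(1+t\xi)^{-1}F$ of $\Ker\chi$. They act on $B$ by translations. So $F$ is an ideal of $B$ lying in its socle. Modulo $F$, the whole group $U_0\times U'_0\times\Ker\chi$ acts by translations, so $J/F$ lies in the socle of $B/F$. We obtain a series of ideals of $B$ with factors
\[
F,\qquad J/F,\qquad R,\qquad \Z/p,
\]
the first two being abelian of $p$-power order. Thus the set of composition factors of $B$ is $\Sigma$. If $R$ is abelian, it lies in the socle of $R\rtimes_\theta\Z/p$, and $B$ has multipermutation level at most $4$. Both conclusions pass to the direct product $I$.
\end{proof}

\begin{example}
Take $\Sigma=\{\Z/2,\Z/3\}$. We get a finite brace $W$ which is an extension of a trivial brace of order $8$ by a multipermutation brace $I$. All composition factors of $W$ have order $2$ or $3$. Yet $I$ is the only minimal ideal of $W$, and its order is divisible by $6$. In particular, no extension theory with abelian kernels can produce $W$ from a smaller brace.
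\end{example}

\section{General retracts and subideals}\label{S:General}

The proof of Theorem~\ref{T:Retract} needs a large additive centre. For skew braces we replace the bilinear form with an exact factorization of an alternating group. Exact factorizations are a standard source of skew braces~\cite{SV}.

\begin{thm}\label{T:RetractSkew}
Let $Q$ be a non-zero finite skew brace. There is a finite skew brace $W$ with a unique minimal ideal $I$, such that $Q$ is a retract of $I$ and $W/I$ is trivial.
\end{thm}

\begin{proof}
By Theorem~\ref{T:Structure}, it suffices to find a non-abelian simple pencil having a member which retracts onto $Q$.

Write $N=(Q,+)$, $G=(Q,\circ)$, and $r=2|Q|\geqslant4$. Let $P$ be the group of tuples $x=(x_0,\ldots,x_{r-1})\in N^r$ whose coordinates sum to zero in $N/[N,N]$. It contains the diagonal tuples $\Delta(z)=(z,\ldots,z)$. Let $e_{ij}(a)\in P$ have $a$ in position $i$, $-a$ in position $j$, and zeros elsewhere. These elements generate $P$. Indeed, they do so modulo $[N,N]^r$, and for distinct $i,j,k$ the commutator of $e_{ij}(a)$ and $e_{ik}(b)$ is the commutator of $a$ and $b$ placed in position $i$.

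The group $G$ acts diagonally on $P$ via $\lambda$. This action extends to $E_1=P\rtimes\Sym(r)$, trivially on the second factor. The operation $b\circ b'=b+\lambda_{b_0}(b')$ makes $P$ into a group $H$, and $b\mapsto b_0$ is a homomorphism $H\to G$.

Put $D=\{x\in P\mid x_0=0\}$ and $K=D\times\F_2[G]\times\F_2^2$. The group $G$ acts faithfully on $K$: via $\lambda$ on $D$, regularly on $\F_2[G]$, and trivially on $\F_2^2$. So $K\rtimes G$ acts faithfully on the set $K$ by $\rho(k,g)(y)=k+gy$. All these permutations are even. Indeed, an element of $(D\times\F_2[G])\rtimes G$ acts by four copies of one permutation, and a non-zero element of $\F_2^2$ is a product of $|K|/2$ transpositions. Let $Y=\Alt(K)$, a non-abelian simple group written multiplicatively. Let $Y_0\leqslant Y$ be the stabilizer of $0$.

Put $E=E_1\times Y$ and $M=P\times Y$. Let $\Gamma=(K\rtimes H)\times Y_0$, where $H$ acts on $K$ through $G$. Denote by $k_D$ the component of $k\in K$ in $D$. The formula
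\[
(k,b,y_0)\,(x,y)=\big(b+\lambda_{b_0}(x)-k_D,\ \ \rho(k,b_0)\,y\,y_0^{-1}\big)
\]
defines an affine action of $\Gamma$ on $E$, preserving each coset of $M$. Suppose that $(k,b,y_0)$ fixes the point $(\sigma,1)$, where $\sigma\in\Sym(r)$. Then $\rho(k,b_0)=y_0$ fixes $0$, so $k=0$. Next $b=0$, and finally $y_0=1$. Since $|\Gamma|=|M|$, we conclude that $\cS=(E,M,\Gamma)$ is a pencil. It is non-abelian because $Y$ is.

Let $L$ be an ideal of $\cS$. Being normal in $E$, it either contains $Y$ or lies in $P$. In the second case $\Gamma_L$ acts trivially on the coordinate $y$. As $Y$ has trivial centre and $\rho$ is faithful, the elements of $\Gamma_L$ then have $k=0$, $b_0=0$, and $y_0=1$. So $L$, which is the $\Gamma_L$-orbit of zero, lies in $D$. Being stable under $\Sym(r)$, it is zero.

Now let $L\supseteq Y$. For $d\in D$, the element $(d,d,1)\in\Gamma$ sends the zero of $E$ into $Y$, and so lies in $\Gamma_L$. Applying it to $(\sigma,1)$ gives $d+\sigma-d-\sigma\in L$. For $d=e_{12}(a)$ and $\sigma=(2\,3)$, this element is $e_{32}(a)$. By normality $L$ contains all $e_{ij}(a)$, and $L=M$. Thus $\cS$ is simple.

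On the member $\cS_0=P\times Y$, the map $(x,y)\mapsto x_0$ intertwines $(k,b,y_0)$ with left multiplication by $b_0$. So it is a morphism onto $Q$. The additive map $z\mapsto(\Delta(z),1)$ intertwines left multiplication by $g\in G$ with $(0,\Delta(g),\rho(0,g))\in\Gamma$. So it is a morphism too, and it splits the first one.
\end{proof}

We end by showing that in Theorem~\ref{T:Retract} the word ``retract'' cannot be replaced with ``ideal'', or even with ``subideal''.

\begin{pro}\label{PR:Subideal}
Let $p$ and $\ell$ be primes with $p\mid\ell-1$. The non-trivial semidirect product of trivial braces $B=\Z/\ell\rtimes\Z/p$ is not a subideal of any minimal ideal of a finite brace.
\end{pro}

\begin{proof}
Suppose that $B=B_0\subseteq B_1\subseteq\cdots\subseteq B_n=I$, where each term is an ideal of the next one, and $I$ is a minimal ideal of a finite brace $E$. Put $G=(B,\circ)$ and $K=\Z/\ell$. Note that $K$ dies in every nilpotent quotient of $G$.

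The group $G$ acts trivially, via $\lambda$, on each $B_{j+1}/B_j$. Let $\overline G$ be its image in the automorphism group of the additive group $I/B$. Then $(I/B)\rtimes\overline G$ is unitriangular, hence nilpotent. For $e\in E$, the cocycle $\pi_e\colon G\to I$, $g\mapsto g\circ e-e$, defines a homomorphism from $G$ to this group. Therefore $\pi_e(K)\subseteq B$. As $K$ acts trivially on $B$, the restriction of $\pi_e$ to $K$ is a homomorphism, and so $\pi_e(K)\subseteq K$. Since $K$ acts freely on $E$, its orbits are exactly the additive cosets of $K$.

For $g\in E$, the orbits of $g\circ K\circ g^{-1}$ are then the cosets of $\lambda_g(K)$. So the orbits of the normal closure of $K$ in $(E,\circ)$ are the cosets of $L=\sum_{g\in E}\lambda_g(K)$. In particular $L$ coincides with this normal closure, and is a non-zero ideal of $E$ inside $I$. Thus $I=L$ is an $\ell$-group, which is absurd since $I$ contains $B$.
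\end{proof}

\end{document}
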